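\documentclass[12pt,leqno]{amsproc}
\usepackage{amssymb,a4wide}
\numberwithin{table}{section}

\theoremstyle{plain}
\newtheorem*{mthm}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Bilinear maps and Frattini quotients]{Bilinear maps and the maximal
linear groups induced on Frattini quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>3$ be a prime. Bamberg, Glasby, Morgan and Niemeyer proved that a
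maximal subgroup of $\GL(d,p)$ which has order at least $p^{3d+1}$, and does
not contain $\SL(d,p)$, is induced by $\Aut(G)$ on $G/\Phi(G)$ for some small
group $G$ of exponent~$p$. We give a short proof which also yields the class,
order and structure of~$G$. The group $G$ is written down from one alternating
or symmetric bilinear map, and two or three orthogonal vectors take the place
of the representation theory of Lie powers.
\end{abstract}

\maketitle

\section{Introduction}

The Frattini quotient of a finite $d$-generator $p$-group $G$ is a vector
space $V=\F_p^d$, on which $\Aut(G)$ induces a linear group
$A(G)\le\GL(d,p)$. Which linear groups occur? For $d>1$ they all do, by a
theorem of Bryant and Kov\'acs~\cite{BK}. How large must $G$ be? Their
argument gives no useful answer.

Bamberg, Glasby, Morgan and Niemeyer~\cite{BGMN} showed that exponent $p$,
class at most~$4$ and order at most $p^{d^4/2}$ suffice for the large maximal
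subgroups $H$ of $\GL(d,p)$. They describe the relatively free groups of
exponent $p$ and class at most $4$, partly by computer, prove that the
relevant Lie powers of $V$ are irreducible for $\GL(V)$, and then study the
submodules of these powers for each type of~$H$. The method was later applied
to exceptional groups by Bamberg, Freedman and Morgan~\cite{BFM} and by
Freedman~\cite{F}.

We prove the main theorem of~\cite{BGMN} with none of these three steps.

\begin{mthm}
Fix a prime $p>3$ and an integer $d>1$. Every maximal subgroup $H$ of
$\GL(d,p)$ such that $\SL(d,p)\not\le H$ and $|H|\ge p^{3d+1}$ equals $A(G)$
for some $d$-generator group $G$ of exponent $p$ and class $n\in\{2,3\}$ with
\[
  |G|\le p^{d(3d-1)/2}\le p^{d^4/2}.
\]
The lower central factors of $G$ are $V,W$ if $n=2$, and $V,A^2V,W$ if $n=3$,
where $n$ and the $H$-module $W$ are listed in Table~\ref{Tab}.
\end{mthm}

Table~\ref{Tab} recovers every row of \cite[Table~6.1]{BGMN} that is
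compatible with $|H|\ge p^{3d+1}$, see Remark~\ref{R:table}. The sharper
bounds on class and order stated above are implicit in those rows.

\subsection{Strategy and outline}
As in~\cite{BGMN}, the maximality of $H$ reduces the problem to arranging that
$H\le A(G)\ne\GL(V)$. We obtain the inclusion by building $G$ from a bilinear
map preserved by~$H$. For the inequality, we use the transitivity of $\GL(V)$
on linearly independent $n$-tuples: if $A(G)=\GL(V)$ and one such tuple has
trivial commutator, then they all do. This is the content of \S\ref{S2}. In
\S\ref{S3} we list the possibilities for $H$, using the same theorems of
Aschbacher and Liebeck as~\cite{BGMN}. These theorems and the Lazard
correspondence are the only results that we quote. We name a bilinear map for
each $H$ in \S\ref{S4}, deduce Theorem~1 in \S\ref{S5}, and pose two questions
in \S\ref{S6}.

Several ingredients are known. The class~$2$ construction goes back to
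Baer~\cite{B}, and the relevance of the Lazard correspondence is pointed out
in \cite[Remark~2.4]{BGMN}. Our alternating maps correspond to quotients of
$A^2V$ found in \cite[\S5]{BGMN}, and an alternating map on the octonions
plays a similar role in~\cite{BFM}. For a scalar-valued form,
formula~\eqref{E:tau} is the familiar curvature tensor of a sphere, and it is
the contraction used in \cite[Lemma~5.8]{BGMN}. The saving comes from allowing
vector values in~\eqref{E:tau}, and from the transitivity argument. Because of
these, the proof of Theorem~1 never decomposes a module or shows that one is
irreducible.

\subsection*{Notation}
Throughout, $p>3$ is prime, $V=\F_p^d$, and $Z$ is the group of scalars in
$\GL(V)$. Groups act on the right. The alternating and symmetric squares
$A^2V$ and $S^2V$ are spanned by the vectors $u\wedge v$ and $u\odot v$,
respectively. Brackets are left-normed, so $[u,v,w]=[[u,v],w]$.

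\section{Groups of exponent $p$ from bilinear maps}\label{S2}

We use the following case of the Lazard correspondence, see
also~\cite[Chapter~10]{K}.

\begin{theorem}[Lazard~\cite{La}]\label{T:Lazard}
Let $L\ne0$ be a finite nilpotent Lie algebra over $\F_p$ of class less
than~$p$. The Baker--Campbell--Hausdorff product
\[
  xy=x+y+\tfrac12[x,y]+\tfrac1{12}[x,y,y-x]+\cdots
\]
makes the set $L$ into a group of exponent $p$ with the same automorphisms,
lower central series and lower central factors as~$L$. Every finite group of
exponent $p$ and class less than $p$ arises in this way.
\end{theorem}

Let $H\le\GL(V)$. An \emph{$H$-form} is a non-zero bilinear map
$\beta\colon V\times V\to X$, where $X$ is an $\F_pH$-module, which is
alternating or symmetric and satisfies $\beta(uh,vh)=\beta(u,v)h$ for all
$u,v\in V$ and $h\in H$. We call $u$ and $v$ \emph{orthogonal} if
$\beta(u,v)=0$.

\begin{construction}\label{C}
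Let $\beta$ be an $H$-form. If $\beta$ is alternating, put $n=2$ and
$\tau=\beta$. If $\beta$ is symmetric, put $n=3$ and
\begin{equation}\label{E:tau}
  \tau(u,v,w)=u\otimes\beta(v,w)-v\otimes\beta(u,w)\in V\otimes X.
\end{equation}
In both cases $\tau$ is $n$-linear, $H$-equivariant, and alternating in its
first two arguments. Let $W$ be the $H$-module spanned by its values. Define a
graded space $L$, with an alternating bilinear bracket, by
\begin{align*}
  L&=V\oplus W, &&[u,v]=\tau(u,v), &&\text{if $n=2$},\\
  L&=V\oplus A^2V\oplus W,
    &&[u,v]=u\wedge v,\quad [u\wedge v,w]=\tau(u,v,w), &&\text{if $n=3$}.
\end{align*}
Here $u,v,w\in V$, the summands have degrees $1,\dots,n$, and all brackets of
total degree greater than $n$ are zero.
\end{construction}

\begin{lemma}\label{L:key}
Let $H$ be a maximal subgroup of $\GL(V)$, and let $\beta$, $n$ and $L$ be as
in Construction~\ref{C}. Suppose that $V$ contains $n$ linearly independent,
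pairwise orthogonal vectors. Then $L$ is a Lie algebra of class~$n$. The
corresponding group $G$ is a $d$-generator group of exponent $p$, its lower
central factors are the summands of $L$, and $A(G)=H$.
\end{lemma}

\begin{proof}
By the grading, the Jacobi identity needs checking only when $n=3$ and all
three arguments lie in~$V$. It then reads
$\tau(u,v,w)+\tau(v,w,u)+\tau(w,u,v)=0$, and the six terms cancel in pairs
because $\beta$ is symmetric.

Next, $\tau\ne0$. This is clear if $n=2$. If $n=3$, then $\beta(v,v)\ne0$ for
some $v$ as $p$ is odd, and $\tau(u,v,v)\ne0$ for $u\notin\langle v\rangle$.
Hence $L$ is a graded Lie algebra of class $n<p$ generated by~$V$.
Theorem~\ref{T:Lazard} gives a group $G$ of exponent $p$ with the stated lower
central factors, and $G/\Phi(G)=G/G'=V$. Since $H$ acts on $L$ and preserves
the bracket, $H\le A(G)$.

Suppose that $A(G)\ne H$, so that $A(G)=\GL(V)$. If $\alpha\in\Aut(L)$ induces
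$g\in\GL(V)$, then $v\alpha\equiv vg$ modulo $[L,L]$ for all $v\in V$. As $L$
has class~$n$,
\[
  \tau(v_1,\dots,v_n)\alpha=[v_1\alpha,\dots,v_n\alpha]=\tau(v_1g,\dots,v_ng).
\]
Thus the set of zeros of $\tau$ is $\GL(V)$-invariant. The given orthogonal
vectors form a zero, so $\tau$ vanishes on every independent $n$-tuple. It
also vanishes whenever its first two arguments are dependent. For $n=2$ this
says that $\tau=0$. For $n=3$ and independent $u,v$, the linear map
$\tau(u,v,\cdot)$ vanishes outside the proper subspace $\langle u,v\rangle$,
and hence everywhere, so again $\tau=0$. This contradiction proves that
$A(G)=H$.
\end{proof}

\begin{remark}\label{R:diag}
The symmetric maps that we need are \emph{diagonal}: $V$ has a basis
$e_1,\dots,e_d$ of pairwise orthogonal vectors with
$x_j:=\beta(e_j,e_j)\ne0$ for all~$j$. If $d\ge3$, then $e_1,e_2,e_3$ serve in
Lemma~\ref{L:key}. Moreover,
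$\tau(e_i,e_j,e_k)=\delta_{jk}\,e_i\otimes x_j-\delta_{ik}\,e_j\otimes x_i$,
so
\[
  W=\langle e_i\otimes x_j\mid i\ne j\rangle.
\]
\end{remark}

\section{The theorems of Aschbacher and Liebeck}\label{S3}

The next statement is Aschbacher's theorem~\cite{A}, in the form
\cite[Theorem~1.2.1]{KL}, together with Liebeck's bound
\cite[Theorem~4.1]{L} for the last class.

\begin{theorem}[Aschbacher, Liebeck]\label{T:AL}
Let $d\ge4$, and let $H$ be a maximal subgroup of $\GL(V)$ containing $Z$ but
not $\SL(V)$. Then one of the following holds.
\begin{itemize}
\item[$\C_1$] $H$ is the stabiliser of a subspace $U$ of dimension $r$, where
  $0<r<d$.
\item[$\C_2$] $H=\GL(V_1)\wr S_r$, where $V=V_1\oplus\cdots\oplus V_r$ with
  $r\ge2$ and $\dim V_i=d/r$.
\item[$\C_3$] $H=\Gamma\mathrm{L}(d/r,p^r)$, where $r$ is a prime divisor
  of~$d$.
\item[$\C_4$] $H=\GL(V_1)\circ\GL(V_2)$, where $V=V_1\otimes V_2$,
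  $d_i=\dim V_i$ and $2\le d_1<d_2$.
\item[$\C_6$] $H/Z\le r^{2m}.\mathrm{Sp}(2m,r)$, where $d=r^m$ and $r$ is
  prime.
\item[$\C_7$] $H/Z\cong\mathrm{PGL}(t,p)\wr S_r$, where $d=t^r$ and $t,r\ge2$.
\item[$\C_8$] $H$ is the group of similarities of a non-degenerate alternating
  or symmetric bilinear form on~$V$.
\item[$\C_9$] $H/Z$ is almost simple and $|H/Z|<p^{3d}$.
\end{itemize}
\end{theorem}

Subfield and unitary subgroups are absent because the field is prime.
Liebeck's bound has one family of exceptions, the alternating groups on their
fully deleted permutation modules. These preserve a non-degenerate quadratic
form, so by definition they do not belong to the class $\C_9$ of $\GL(V)$, see
\cite[p.~3]{KL}.

\begin{corollary}\label{Cor}
Let $H$ be as in Theorem~$1$. Then $d\ge4$ and $H$ lies in $\C_1$, $\C_2$,
$\C_3$, $\C_4$ or~$\C_8$. Moreover, $r<d$ in case $\C_3$, and $(r,d)\ne(4,4)$
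in case~$\C_2$.
\end{corollary}

\begin{proof}
From $p^{3d+1}\le|H|<p^{d^2}$ we get $d\ge4$. If $Z\not\le H$, then
$HZ=\GL(V)$ and $H\ge\GL(V)'=\SL(V)$. Hence $Z\le H$, Theorem~\ref{T:AL}
applies, and $|H/Z|>p^{3d}$. This excludes $\C_9$. In case $\C_6$, the number
$\ell=\log_2d$ satisfies $m\le\ell<d$ and $2\ell^2<3d$, so
\[
  |H/Z|<r^{2m^2+3m}=d^{2m+3}\le2^{2\ell^2+3\ell}<2^{6d}<p^{3d}.
\]
In case $\C_7$ we have $rt^2\le2d$ and $r!\le2^{2^r}\le2^d$, so
$|H/Z|<p^{rt^2}r!<p^{3d}$. Finally, the orders
$|\Gamma\mathrm{L}(1,p^d)|=d(p^d-1)<p^{2d}$ and
$|\GL(1,p)\wr S_4|=24(p-1)^4<p^6$ are too small.
\end{proof}

\section{Bilinear maps preserved by maximal subgroups}\label{S4}

For each group $H$ in Corollary~\ref{Cor} we give an $H$-form $\beta$, the
independent orthogonal vectors required by Lemma~\ref{L:key}, and the
module~$W$. Each $\beta$ is equivariant because it is defined, without
choices, from the structure that $H$ preserves.

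\subsection{The reducible $\C_1$ case}
Write $\bar v=v+U$. If $r<d-1$, take the alternating map
\[
  \beta(u,v)=\bar u\wedge\bar v\in A^2(V/U).
\]
A non-zero vector of $U$ is orthogonal to any vector outside $U$, and
$W=A^2(V/U)$. If $r=d-1$, take the alternating map
\[
  \beta(u,v)=u\otimes\bar v-v\otimes\bar u\in V\otimes(V/U).
\]
Any two vectors of $U$ are orthogonal, and $\dim U\ge2$. If
$V=U\oplus\langle e\rangle$, then $\beta(u,e)=u\otimes\bar e$ for $u\in U$, so
$W=U\otimes(V/U)$.

\subsection{The imprimitive $\C_2$ case}
Write $v_i$ for the component of $v$ in $V_i$. If $r<d$, take the alternating
map
\[
  \beta(u,v)=\textstyle\sum_i u_i\wedge v_i\in A^2V.
\]
Then $V_1$ is orthogonal to $V_2$, and $W=\bigoplus_iA^2V_i$. If $r=d$, take
\[
  \beta(u,v)=\textstyle\sum_i u_i\odot v_i\in S^2V.
\]
This map is symmetric and diagonal, with $V_i=\langle e_i\rangle$. The vectors
$x_j=e_j\odot e_j$ are independent, so
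$W=\bigoplus_{i\ne j}V_i\otimes S^2V_j$ by Remark~\ref{R:diag}.

\subsection{The extension field $\C_3$ case}
Here $V$ has dimension $d/r\ge2$ over $\E=\F_{p^r}$. The group $H$ acts
semilinearly on $V$, and hence on the alternating square $A^2_\E V$ formed
over~$\E$. Take the alternating map
\[
  \beta(u,v)=u\wedge_\E v\in A^2_\E V.
\]
For $v\ne0$ and $\lambda\in\E\setminus\F_p$, the vectors $v$ and $\lambda v$
are orthogonal and independent over~$\F_p$. The set of values of $\beta$ is
closed under multiplication by $\E$, so $W=A^2_\E V$.

\subsection{The tensor product $\C_4$ case}
Define $\beta$ on pure tensors by
\[
  \beta(a\otimes b,\,a'\otimes b')=(a\wedge a')\otimes(b\odot b')
  \in A^2V_1\otimes S^2V_2.
\]
It is skew-symmetric, and hence alternating. If $a\ne0$ and $b,b'$ are
independent, then $a\otimes b$ and $a\otimes b'$ are independent and
orthogonal. The values span $W=A^2V_1\otimes S^2V_2$.

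\subsection{The classical $\C_8$ case}
Let $\beta$ be the given form, and let each similarity act on $X=\F_p$ by its
multiplier. If $\beta$ is alternating, then $W=X$. As $d\ge4$, we may choose
$v\ne0$ and $w\in v^\perp\setminus\langle v\rangle$ as our two vectors. If
$\beta$ is symmetric, then it is diagonal, being non-degenerate in odd
characteristic. Each $x_j$ spans $X$, so $W=V\otimes X$ by
Remark~\ref{R:diag}.

\section{Proof of the main theorem}\label{S5}

\begin{table}[!ht]
\renewcommand{\arraystretch}{1.6}
\caption{The class $n$ and last lower central term $W$ of the group $G$ in
Theorem~1. The order of $G$ is $p^{d+\dim W}$ if $n=2$, and
$p^{d(d+1)/2+\dim W}$ if $n=3$.}
\label{Tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\C_i$&$H$&conditions&$n$&$W$&$\dim W$\\ \hline
$\C_1$&$\GL(V)_U$&$r<d-1$&2&$A^2(V/U)$&$\binom{d-r}{2}$\\
 & &$r=d-1$&2&$U\otimes(V/U)$&$r$\\ \hline
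$\C_2$&$\GL(V_1)\wr S_r$&$r<d$&2&$\bigoplus_iA^2V_i$&$r\binom{d/r}{2}$\\
 & &$r=d>4$&3&$\bigoplus_{i\ne j}V_i\otimes S^2V_j$&$d(d-1)$\\ \hline
$\C_3$&$\Gamma\mathrm{L}(d/r,p^r)$&$r<d$&2&$A^2_\E V$&$r\binom{d/r}{2}$\\ \hline
$\C_4$&$\GL(V_1)\circ\GL(V_2)$&$2\le d_1<d_2$&2&$A^2V_1\otimes S^2V_2$&
  $\binom{d_1}{2}\binom{d_2+1}{2}$\\ \hline
$\C_8$&similarities of $\beta$&$\beta$ alternating&2&$X$&$1$\\
 & &$\beta$ symmetric&3&$V\otimes X$&$d$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}[Proof of Theorem~$1$]
By Corollary~\ref{Cor} and \S\ref{S4}, there is an $H$-form satisfying the
hypothesis of Lemma~\ref{L:key}, with $n$ and $W$ as in Table~\ref{Tab}. The
lemma provides a $d$-generator group $G$ of exponent $p$ and class $n$, with
the stated lower central factors, such that $A(G)=H$. If $n=2$, then $W$ is a
quotient of $A^2V$, and if $n=3$, then $\dim W\le d(d-1)$. In either case
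\[
  \log_p|G|\le d+\binom d2+d(d-1)=\frac{d(3d-1)}2\le\frac{d^4}2.\qedhere
\]
\end{proof}

\begin{remark}\label{R:table}
The entries of Table~\ref{Tab} agree with \cite[Table~6.1]{BGMN}. In the
monomial row, $\tau$ carries the basis $(e_i\wedge e_j)\otimes e_j$, $i\ne j$,
of the module called $W_1$ there to our basis $e_i\otimes x_j$ of~$W$. In the
$\C_3$ and orthogonal rows we have exact dimensions, where that table has
`$\le r\binom{d/r}2$' and `$1,d$'. Its remaining rows concern $d\le3$, the
monomial group with $d=4$, the groups $\Gamma\mathrm{L}(1,p^d)$, and the class
$\C_7$. By Corollary~\ref{Cor}, none of these satisfies the hypothesis of
Theorem~1. We do not revisit these small groups, which are treated in
\cite[Theorem~6.1]{BGMN}, or the minimality of $|G|$ discussed in
\cite[Remark~6.2]{BGMN}.
\end{remark}

\begin{remark}
As noted in~\cite{BGMN}, the class $n$ is the least possible in exponent~$p$.
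This too can be seen directly. Suppose that $P$ has exponent $p$ and class at
most~$2$, and that $A(P)=H$. Its Lie algebra is $V\oplus(A^2V/K)$ for some
$H$-submodule~$K$. We have $0<K<A^2V$, as otherwise $A(P)=\GL(V)$. In
particular, $P$ is not abelian.

It remains to see that no such $K$ exists in the two rows with $n=3$. There
$H$ contains all sign changes of the basis $e_1,\dots,e_d$. These act on the
lines $\langle e_i\wedge e_j\rangle$ by distinct characters, so $K$ is a sum
of such lines. For distinct $i,j,k$, some $h\in H$ fixes $e_i$ and maps $e_j$
to a vector with non-zero $e_k$-coordinate. Indeed, we may take a
transposition in the monomial case. In the orthogonal case, one of $e_j+e_k$
and $e_j+2e_k$ is non-singular, and we take the reflection in that vector.
Thus $e_i\wedge e_j\in K$ implies $e_i\wedge e_k\in K$, and so $K$ is $0$
or~$A^2V$.
\end{remark}

\section{Some open questions}\label{S6}

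Lemma~\ref{L:key} makes no assumption on $|H|$. For example, it applies to the
$\C_7$ subgroups with $t\ge3$: take
$\beta(\bigotimes_i a_i,\bigotimes_i b_i)=\bigotimes_i(a_i\wedge b_i)$, and
note that pure tensors which differ only in their first factor are orthogonal.
Burness and Wang~\cite{BW} have recently listed the possible $\C_9$ subgroups
with $|H/Z|\ge p^d$. Which of these admit an $H$-form satisfying the
hypothesis of Lemma~\ref{L:key}?

Like the original proof, ours depends on the classification of the finite
simple groups through Liebeck's bound. Can a suitable $H$-form be produced
from the inequality $|H|\ge p^{3d+1}$ without the classification?

\end{document}
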